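\documentclass[12pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm}

\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{{\mathbb{S}^{d-1}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\io}{\text{ i.o.}}

\begin{document}

\title{Boundary Crossings and the Law of the Iterated Logarithm for $U$-max-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $U$-max-statistic $H_n$ is the largest value of a symmetric kernel over the $k$-subsets of an i.i.d.\ sample of size $n$. We decide, for every degree, kernel and sampling distribution, whether $H_n$ falls below a given sequence infinitely often. The criterion is a single series whose form depends on none of the three. It extends the Robbins--Siegmund--Klass test for sample maxima and yields a distribution-free law of the iterated logarithm. It rests on a Poisson approximation for the crossings of a monotone boundary, which is uniform over all kernels of a given degree and holds even when $H_n$ itself admits no Poisson approximation. Applications concern random diameters, spherical distances and perimeters.
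\end{abstract}

\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ random elements with law $\mu$ in a measurable space $\mathcal S$, and let $h:\mathcal S^k\to\R$ be measurable and symmetric. The average of $h$ over the $k$-subsets of the first $n$ points is a $U$-statistic in the sense of Hoeffding \cite{hoeffding}. Lao and Mayer \cite{lm} replaced the average by the maximum,
\[
H_n=\max_{1\le i_1<\dots<i_k\le n}h(\xi_{i_1},\dots,\xi_{i_k}),\qquad n\ge k,
\]
and called the result a $U$-max-statistic of degree $k$. The diameter of a sample is of this form. So are the radius of the smallest ball enclosing a sample in $\R^d$, which has degree $d+1$, and the $r$th largest value of a kernel of degree $k$, which has degree $rk$. Their aim was an extreme value counterpart of the asymptotic theory of $U$-statistics, a theory that includes strong laws and laws of the iterated logarithm. Subsequent work has concentrated on limit distributions for particular families of kernels, see e.g.\ \cite{hj, jj, kn, ns, schrempp}.

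In this article we establish the law of the iterated logarithm, in the form of an exact test and for all kernels at once. Put
\[
F_n(z)=\Prob{H_n\le z},\qquad \Lambda_n(z)=-\log F_n(z).
\]
We show that if $z_n$ is non-decreasing and $F_n(z_n)\to0$, then
\[
\Prob{H_n\le z_n\io}=0\text{ or }1\quad\text{according as}\quad
\sum_n\frac{F_n(z_n)}{n}\log\frac1{F_n(z_n)}
\]
converges or diverges. Nothing is assumed about $h$ or $\mu$, and all other sequences $z_n$ reduce to this case or are trivial. In particular, whenever the kernel has a continuous distribution,
\[
\limsup_{n\to\infty}\frac{\Lambda_n(H_n)}{\log\log n}=1\quad\text{a.s.}
\]

For $k=1$ these questions are handled by the independence of past and future. For $k\ge2$ every new point interacts with the old ones, and conditioning on the rare event $\{H_n\le z_n\}$ changes the law of the old points in a way that depends on the kernel. We never describe this conditional law and use only that it is exchangeable. An entropy argument then shows that $\Prob{H_{n+1}>z\mid H_n\le z}$ is always of order $\Lambda_n(z)/n$ in the relevant range. Running time backwards shows that jumps over the boundary do not cluster. Together these facts give a Poisson approximation for the number of such jumps, from which the test follows.

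The general results are applied to the largest interpoint distance in a ball and in an ellipsoid, to the smallest spherical distance, and to the largest perimeter of a triangle inscribed in a circle. We write $\log_2$ and $\log_3$ for the twice and thrice iterated logarithm, $\|\cdot\|$ for the Euclidean norm and $\dtv$ for the total variation distance.

\section{Poisson approximation for boundary crossings}

For a non-decreasing sequence $z_n$ we use the notation
\[
\ell_n=\Lambda_n(z_n),\qquad B_n=\{H_n\le z_n<H_{n+1}\},\qquad
q_n=\P(B_n)=F_n(z_n)-F_{n+1}(z_n).
\]
By convention $ue^{-u}=0$ for $u=\infty$.

\begin{theorem}\label{th:main}
Let $k\le N\le M$, let $z_N\le\dots\le z_M$, and let $L\ge1$ satisfy $\ell_n\ge L$ for $N\le n\le M$. Put
\[
W=\sum_{n=N}^M\Ind_{B_n},\qquad Q=\sum_{n=N}^Mq_n .
\]
There is a constant $C_k$, depending only on $k$, such that
\begin{equation}\label{eq:tv}
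\dtv\big(W,\mathrm{Poisson}(Q)\big)\le C_k\big(QL^{-1/(2k)}+N^{-1}\big)
\end{equation}
and
\begin{equation}\label{eq:crossing}
\big|\Prob{H_n>z_n\text{ for }N\le n\le M}-e^{-Q}\big|\le C_k\big(L^{-1/(3k)}+N^{-1}\big).
\end{equation}
\end{theorem}

Thus the probability that the whole path stays above a low boundary is determined, up to a uniformly small error, by the one-dimensional distributions $F_n$. We do not claim that the exponents in the error terms are optimal. The main consequence is the following test.

\begin{theorem}[Series test]\label{th:test}
Let $z_n$ be non-decreasing. If $\ell_n\to\infty$ and
\begin{equation}\label{eq:series}
\sum_n\frac{\ell_n}{n}\,e^{-\ell_n}<\infty,
\end{equation}
then $\Prob{H_n\le z_n\io}=0$. In every other case this probability is $1$.
\end{theorem}

\begin{remark}
Monotonicity is no restriction. Let $z^*\le\infty$ be the essential supremum of $h$, so that $H_n\uparrow z^*$ a.s. If $z_n\ge z^*$ infinitely often, the probability is $1$. Otherwise $z_n<z^*$ for all $n\ge N$, say, and we put $z_n'=\max_{N\le m\le n}z_m$. If $H_n\le z_n'$, then $H_m\le H_n\le z_m$ for some $m\in[N,n]$, and almost surely each $m$ serves only finitely many $n$. Hence $z_n$ may be replaced by $z_n'$.
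\end{remark}

For $k=1$, Theorem~\ref{th:test} is the theorem of Klass \cite{klass84, klass85}, who removed the regularity conditions of Barndorff-Nielsen \cite{bn} and of Robbins and Siegmund \cite{rs}. Counting exits from the region below the boundary, as we do for the convergence half, is Barndorff-Nielsen's idea. For $k\ge2$, the opposite question, whether $H_n>z_n$ infinitely often, was treated by Appel, Klass and Russo \cite{akr} for degree two and by Lata{\l}a and Zinn \cite{lz} in their work on the strong law for $U$-statistics. For the question considered here, the closest result known to us is Devroye's test \cite{devroye} for the minimal uniform spacing, which concerns one particular kernel of degree two.

The proofs use the following standard facts on relative entropy, see e.g.\ \cite[Ch.~4]{blm}. Let $\nu$ be a probability measure on $\mathcal S^n$ with a bounded symmetric density with respect to $\mu^n$. Let $D_j$ be the relative entropy of its marginal on the first $j$ coordinates with respect to $\mu^j$, and let $D_0=0$. By the chain rule, $D_{j+1}-D_j$ is the mean relative entropy, with respect to $\mu$, of the conditional law of coordinate $j+1$ given the preceding ones. By convexity and symmetry these increments are non-decreasing, which gives Han's inequality
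\begin{equation}\label{eq:han}
D_m/m\le D_n/n,\qquad 1\le m\le n.
\end{equation}
A law concentrated on a set of reference probability $a$ has relative entropy at least $-\log a$. Finally, Pinsker's inequality bounds the total variation distance by the square root of half the relative entropy.

The upper bound in the first lemma adapts the idea of the satisfiability coding lemma of Paturi, Pudl\'ak and Zane \cite{ppz}, which Traxler \cite{traxler} used to bound the total influence of a $k$-CNF formula.

\begin{lemma}\label{le:hazard}
For every $z$, the ratio $\Lambda_n(z)/n$ is non-decreasing in $n\ge k$. If $F_n(z)>0$, then
\begin{equation}\label{eq:hazard}
1-e^{-\Lambda_n(z)/n}\le\Prob{H_{n+1}>z\mid H_n\le z}\le\frac{k\Lambda_n(z)}{n-k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $F_n(z)>0$, and let $\nu$ be the law of $(\xi_1,\dots,\xi_n)$ given $H_n\le z$. Then $D_n=\Lambda_n(z)$, and $D_m\ge\Lambda_m(z)$ for $k\le m\le n$. So \eqref{eq:han} gives $\Lambda_m(z)/m\le\Lambda_n(z)/n$, an inequality which is trivial if $F_n(z)=0$. The lower bound in \eqref{eq:hazard} is a restatement of $\Lambda_{n+1}(z)-\Lambda_n(z)\ge\Lambda_n(z)/n$.

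For $k-1\le j\le n$, say that $y\in\mathcal S$ is blocked at time $j$ if $h(\xi_{i_1},\dots,\xi_{i_{k-1}},y)>z$ for some $i_1<\dots<i_{k-1}\le j$. Let $\beta_j$ be the $\mu$-measure of the set of such $y$. Under $\nu$, the point $\xi_{j+1}$ is not blocked at time $j$ when $j<n$. Hence
\[
D_{j+1}-D_j\ge\E_\nu\big(-\log(1-\beta_j)\big)\ge\E_\nu\beta_j .
\]
If $y$ is blocked at time $n$, fix a set of $k-1$ points that blocks it. A uniformly random reordering of the sample puts all of them among the first $j$ places with probability $\binom j{k-1}/\binom n{k-1}$. Since $\nu$ is exchangeable, integration over $y$ gives
\[
\E_\nu\beta_j\ge\binom j{k-1}\binom n{k-1}^{-1}\E_\nu\beta_n .
\]
Summing over $j=k-1,\dots,n-1$, we obtain
\[
\Lambda_n(z)\ge\binom nk\binom n{k-1}^{-1}\E_\nu\beta_n=\frac{n-k+1}{k}\,\E_\nu\beta_n .
\]
The last expectation is the conditional probability in \eqref{eq:hazard}.
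\end{proof}

\begin{lemma}\label{le:smaller}
If $n\ge4k^4$ and $\Lambda_n(z)\le\sqrt n$, then for $k\le m\le n$
\[
\Lambda_m(z)\ge\exp\Big\{-\frac{k^3\log n}{\sqrt n}\Big\}\binom mk\binom nk^{-1}\Lambda_n(z).
\]
\end{lemma}

\begin{proof}
We omit the argument $z$ and put $\theta=k^2/\sqrt n\le1/2$. For $k\le j<n$ we have $\Lambda_j\le j/\sqrt n$ by Lemma~\ref{le:hazard}, so $x_j=k\Lambda_j/(j-k+1)\le\theta$. By \eqref{eq:hazard},
\[
\Lambda_{j+1}-\Lambda_j\le-\log(1-x_j)\le(1+\theta)x_j .
\]
Bernoulli's inequality now gives
\[
\Lambda_{j+1}\le\Lambda_j\Big(1+\frac k{j-k+1}\Big)^{1+\theta}
=\Lambda_j\left(\binom{j+1}k\Big/\binom jk\right)^{1+\theta}.
\]
Multiply over $j=m,\dots,n-1$ and use $\binom nk^\theta\le n^{k\theta}$.
\end{proof}

The next lemma contains two estimates of the dependence between the events $B_n$. The first is an instance of backwards analysis, see \cite{seidel}.

\begin{lemma}\label{le:dependence}
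For $k\le i<n$,
\begin{equation}\label{eq:backward}
\P(B_i\cap B_n)\le\frac k{i+1}\,q_n .
\end{equation}
For $1\le m\le n-k$, almost surely
\begin{equation}\label{eq:forward}
\P(B_n\mid\xi_1,\dots,\xi_m)\le\frac k{n-m-k+1}\,e^{-\Lambda_{n-m}(z_n)/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\le i+1$ let $R_j$ be the event that deleting $\xi_j$ from $\xi_1,\dots,\xi_{i+1}$ strictly lowers the maximum of $h$. On $R_j$ the index $j$ belongs to every maximizing $k$-subset, so at most $k$ of these events occur simultaneously. The event $B_n$ is invariant under permutations of the first $i+1$ points. Hence $\P(R_j\cap B_n)$ does not depend on $j$ and is at most $kq_n/(i+1)$. As $B_i\subset R_{i+1}$, this proves \eqref{eq:backward}.

Now fix $\xi_1,\dots,\xi_m$, and let $\tilde h(y_1,\dots,y_k)$ be the maximum of $h$ over all $k$-subsets of the list $\xi_1,\dots,\xi_m,y_1,\dots,y_k$. Then $H_n$ and $H_{n+1}$ are the $U$-max-statistics with kernel $\tilde h$ of the remaining $n-m$ and $n-m+1$ points. Lemma~\ref{le:hazard}, applied to $\tilde h$, bounds the left side of \eqref{eq:forward} by $kue^{-u}/(n-m-k+1)$, where
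\[
u=-\log\Prob{H_n\le z_n\mid\xi_1,\dots,\xi_m}\ge\Lambda_{n-m}(z_n).
\]
It remains to note that $ue^{-u}\le e^{-u/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Here $C$ and $c$ denote positive constants depending only on $k$. The left side of \eqref{eq:tv} is at most $\min(1,Q)$, so we may assume that $N$ and $L$ exceed any given constants of this kind. The indices $n$ with $\ell_n>\sqrt n$ satisfy $\sum q_n\le\sum_{n\ge N}e^{-\sqrt n}\le C/N$. We discard them at a cost of $C/N$ in total variation. Until \eqref{eq:tv} is proved, the indices $i$ and $n$ run over the remaining ones, so $L\le\ell_n\le\sqrt n$. By \eqref{eq:hazard},
\begin{equation}\label{eq:q}
\frac{\ell_ne^{-\ell_n}}{2n}\le q_n\le\frac{k\ell_ne^{-\ell_n}}{n-k+1}\le\frac C{n\ell_n^2}.
\end{equation}

We use Lindeberg's replacement method. Put $I_n=\Ind_{B_n}$ and $W_n=\sum_{i<n}I_i$. Let $\Pi_n$ be independent Poisson variables with means $q_n$, independent of the sample. For a set $A$ of integers let $g_n(w)=\P\{w+\sum_{i>n}\Pi_i\in A\}$ and $\Delta_n(w)=g_n(w+1)-g_n(w)\in[-1,1]$. Then
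\[
\Prob{W\in A}-\P\Big\{\sum_n\Pi_n\in A\Big\}=\sum_n\big(\E g_n(W_n+I_n)-\E g_n(W_n+\Pi_n)\big).
\]
Replacing $\Pi_n$ by an independent Bernoulli variable with the same mean changes the $n$th term by at most $q_n^2$ and turns it into $\E\big((I_n-q_n)\Delta_n(W_n)\big)$. Put $m_n=\lfloor n/\ell_n^2\rfloor$. We replace $W_n$ by $\sum_{i<m_n}I_i$, which is a function of $\xi_1,\dots,\xi_{m_n}$, and find
\begin{equation}\label{eq:three}
\dtv\big(W,\mathrm{Poisson}(Q)\big)\le2\sum_nq_n\delta_n
+2\sum_n\sum_{m_n\le i<n}\P(B_i\cap B_n)+2\sum_n\sum_{m_n\le i\le n}q_iq_n .
\end{equation}
Here $\delta_n$ is the total variation distance between $\mu^{m_n}$ and the law of $(\xi_1,\dots,\xi_{m_n})$ given $B_n$.

To estimate $\delta_n$, let $r=\lfloor n/2\rfloor$. The law of $(\xi_1,\dots,\xi_r)$ given $B_n$ has the symmetric density $\P(B_n\mid\xi_1,\dots,\xi_r)/q_n$. By \eqref{eq:forward} and \eqref{eq:q}, this density is at most $8ke^{\ell_n}/\ell_n\le e^{\ell_n}$, so its relative entropy is at most $\ell_n$. By \eqref{eq:han}, the marginal on the first $m_n\le r$ coordinates has relative entropy at most $m_n\ell_n/r\le3/\ell_n$. Pinsker's inequality gives
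\begin{equation}\label{eq:far}
\delta_n\le2L^{-1/2}.
\end{equation}

Next put $d_n=n\ell_n^{-1/(2k)}$, so that $n^{3/4}\le d_n\le n/2$. By \eqref{eq:backward},
\begin{equation}\label{eq:near}
\sum_{n-d_n\le i<n}\P(B_i\cap B_n)\le d_n\frac{2k}n\,q_n\le2kL^{-1/(2k)}q_n .
\end{equation}
If $i<n-d_n$, then $u=n-i-1$ satisfies $u-k+1\ge d_n/2$, and Lemma~\ref{le:smaller} yields
\[
\Lambda_u(z_n)\ge c\Big(\frac{u-k+1}n\Big)^k\ell_n\ge c\,2^{-k}\sqrt{\ell_n}.
\]
The event $B_i$ is determined by the first $i+1$ points. Hence \eqref{eq:forward} gives
\[
\P(B_i\cap B_n)\le q_i\,\frac{2k}{d_n}\,e^{-c\sqrt{\ell_n}}\le\frac{Cq_i}{n\ell_n^2},\qquad i<n-d_n .
\]
By \eqref{eq:q}, the last bound also holds for every product $q_iq_n$. We sum it over $n$ with $i$ fixed. The condition $m_n\le i$ implies $\ell_n>(n/(i+1))^{1/2}$, and therefore
\[
\sum_{n:\;m_n\le i\le n}\frac1{n\ell_n^2}\le\frac{(i+1)^{1/2}}L\sum_{n\ge i}n^{-3/2}\le\frac CL .
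\]
Thus the terms of \eqref{eq:three} not covered by \eqref{eq:far} and \eqref{eq:near} contribute at most $CQ/L$. This proves \eqref{eq:tv}.

We now return to the full index set $N,\dots,M$. If $n<M$ is the last index with $H_n\le z_n$, then $H_{n+1}>z_{n+1}\ge z_n$ and $B_n$ occurs. Consequently
\begin{equation}\label{eq:exit}
\{W>0\}\subset\bigcup_{n=N}^M\{H_n\le z_n\}\subset\{W>0\}\cup\{H_M\le z_M\}.
\end{equation}
The last event has probability at most $e^{-L}$, so \eqref{eq:crossing} follows from \eqref{eq:tv} when $Q\le1+\log L$. If $Q$ is larger, apply this case to the range $N,\dots,M'$, where $M'$ is the first index at which the partial sum of the $q_n$ exceeds $\log L$. It shows that both terms on the left of \eqref{eq:crossing} are at most $L^{-1}+C(L^{-1/(3k)}+N^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
The event $\{H_n\le z_n\io\}$ is invariant under finite permutations of the sample, so its probability is $0$ or $1$ by the Hewitt--Savage law. That probability is at least $\limsup e^{-\ell_n}$, and hence equals $1$ unless $\ell_n\to\infty$.

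Assume $\ell_n\to\infty$. The indices with $\ell_n>n$ make a finite contribution both to \eqref{eq:series} and to $\sum q_n$. For the others, \eqref{eq:hazard} shows that $q_n$ and $\ell_ne^{-\ell_n}/n$ agree up to constant factors. So \eqref{eq:series} is equivalent to $\sum q_n<\infty$. In that case \eqref{eq:exit} gives
\[
\Prob{H_n\le z_n\text{ for some }n\ge N}\le\sum_{n\ge N}q_n\to0,\qquad N\to\infty .
\]
If $\sum q_n=\infty$, let $M\to\infty$ in \eqref{eq:crossing} with $L=L_N=\inf_{n\ge N}\ell_n$. We obtain
\[
\Prob{H_n>z_n\text{ for all }n\ge N}\le C_k\big(L_N^{-1/(3k)}+N^{-1}\big).
\]
The left side is non-decreasing in $N$ and the right side tends to zero. Hence the left side vanishes for every $N$.
\end{proof}

\section{The law of the iterated logarithm}

In this section $h(\xi_1,\dots,\xi_k)$ is assumed to have a continuous distribution. Then every $F_n$ is continuous, and
\[
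Y_n=\Lambda_n(H_n)
\]
is a standard exponential variable. The dependence among the $Y_n$ varies with the kernel, but their upper envelope does not. Part (iii) below is an analogue of the Darling--Erd\H{o}s theorem \cite{de}.

\begin{theorem}\label{th:lil}
\begin{enumerate}
\item[(i)] If $t_n\to\infty$ and $t_n/n$ is eventually non-increasing, then $\Prob{Y_n\ge t_n\io}$ is $0$ or $1$ according as $\sum t_ne^{-t_n}/n$ converges or diverges.
\item[(ii)] Almost surely
\[
\limsup_{n\to\infty}\frac{Y_n}{\log_2n}=1\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{Y_n-\log_2n}{\log_3n}=2 .
\]
\item[(iii)] For every $x\in\R$, all limit points as $M\to\infty$ of
\[
\P\Big\{\max_{k\le n\le M}Y_n\le\log_2M+\log_3M+x\Big\}
\]
lie between $\exp\{-ke^{-x}\}$ and $\exp\{-e^{-x}\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:quantile}
Part (ii) turns information on the typical size of $H_n$ into almost sure bounds. Choose $b_m$ with $F_m(b_m)=1/e$ and let $0<\varepsilon<1$. Then almost surely
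\[
H_n>b_{\lfloor n/((1+\varepsilon)\log_2n)\rfloor}\ \text{ eventually},\qquad
H_n<b_{\lceil n/((1-\varepsilon)\log_2n)^{1/k}\rceil}\ \io
\]
Indeed, for the first index $m$, Lemma~\ref{le:hazard} gives $\Lambda_m(H_n)\le mY_n/n<1$ eventually. For the second, Lemma~\ref{le:smaller} gives $\Lambda_m(H_n)\ge(1-o(1))(m/n)^kY_n$, which exceeds $1$ infinitely often.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:lil}]
Let $z_n$ be the largest solution of $\Lambda_n(z)=t_n$. Then $\{Y_n\ge t_n\}=\{H_n\le z_n\}$. By Lemma~\ref{le:hazard}, $\Lambda_{n+1}(z_n)\ge(n+1)t_n/n\ge t_{n+1}$, so $z_n\le z_{n+1}$. Hence (i) follows from Theorem~\ref{th:test}. For $t_n=\log_2n+a\log_3n$ the series converges exactly when $a>2$, which gives (ii).

For (iii) take the constant sequence $t=\log_2M+\log_3M+x$, the corresponding $z_n$, and $N=\lceil\exp\sqrt{\log M}\rceil$. Note that $te^{-t}\log M\to e^{-x}$. By \eqref{eq:exit} and \eqref{eq:hazard},
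\[
\P\Big\{\max_{k\le n\le N}Y_n\ge t\Big\}\le e^{-t}+kte^{-t}(1+\log N)\to0 .
\]
Uniformly in $N\le n\le M$, \eqref{eq:hazard} places $nq_n/(te^{-t})$ between $1-o(1)$ and $k+o(1)$. Thus the limit points of $Q$ lie in $[e^{-x},ke^{-x}]$, and \eqref{eq:crossing} with $L=t$ finishes the proof.
\end{proof}

The evaluation of $\Lambda_n$ is a separate problem for each kernel. It is easy under a quantitative form of the condition of Silverman and Brown \cite{sb}, which covers the examples of \cite{lm} when the densities are bounded. Put
\begin{align*}
p_z&=\Prob{h(\xi_1,\dots,\xi_k)>z},\qquad\lambda_n(z)=\binom nkp_z,\\
\tau_z(r)&=\Prob{h(\xi_{k-r+1},\dots,\xi_{2k-r})>z\mid h(\xi_1,\dots,\xi_k)>z}.
\end{align*}

\begin{theorem}\label{th:sb}
Assume that for some $c>0$, as $p_z\downarrow0$,
\begin{equation}\label{eq:sb}
\tau_z(r)=\O\big(p_z^{\,1-r/k+c}\big),\qquad r=1,\dots,k-1 .
\end{equation}
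Then Theorem~\ref{th:test} remains true with $\lambda_n(z_n)$ in place of $\ell_n$. The variables $Z_n=\lambda_n(H_n)$ satisfy $Z_n-Y_n\to0$ a.s., so that $\limsup Z_n/\log_2n=1$ a.s. Moreover, for all $x\in\R$,
\begin{equation}\label{eq:de}
\lim_{M\to\infty}\P\Big\{\max_{k\le n\le M}Z_n\le\log_2M+\log_3M+x\Big\}=\exp\{-ke^{-x}\}.
\end{equation}
\end{theorem}

\begin{remark}
Both bounds in Theorem~\ref{th:lil}(iii) are therefore sharp. The lower one is attained under \eqref{eq:sb}. The upper one is attained by $h(x_1,\dots,x_k)=\max x_i$, for which the first inequality in \eqref{eq:hazard} is an equality.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:sb}]
By \cite[Th.~2.1]{lm}, which is derived from \cite[Th.~2.N]{bhj},
\[
|F_n(z)-e^{-\lambda_n(z)}|\le\varepsilon_n(z):=kn^{k-1}p_z+\sum_{r=1}^{k-1}\binom krn^{k-r}\tau_z(r).
\]
Put $b=\min(1,kc)/4$. By \eqref{eq:sb}, for all large $n$ we have $\varepsilon_n(z)\le n^{-3b}$ whenever $0<\lambda_n(z)\le\log n$. Hence $|\Lambda_n(z)-\lambda_n(z)|\le n^{-b}$ whenever $\lambda_n(z)\le b\log n$. Both functions are non-increasing in $z$, and $\lambda_n$ is continuous. So for large $n$ and every $z$,
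\begin{equation}\label{eq:alternative}
|\Lambda_n(z)-\lambda_n(z)|\le n^{-b}\quad\text{or}\quad\min\big(\Lambda_n(z),\lambda_n(z)\big)\ge b\log n-1 .
\end{equation}
It follows that $\ell_n\to\infty$ if and only if $\lambda_n(z_n)\to\infty$. In that case the indices of the first kind in \eqref{eq:alternative} give comparable terms in the two series, and those of the second kind give summable terms in both. This proves the first assertion. Since $Y_n=\O(\log_2n)$ a.s., \eqref{eq:alternative} also gives $Z_n-Y_n\to0$ a.s.

As $\max_{n\le M}Y_n\to\infty$ a.s., it suffices to prove \eqref{eq:de} for $Y_n$. Take $t$, $N$ and $z=z_n$ as in the proof of Theorem~\ref{th:lil}(iii), with $N\le n\le M$. Then $\lambda_n(z)=t+o(1)$ by \eqref{eq:alternative}. For each $k$-subset $J$ of $\{1,\dots,n+1\}$ containing $n+1$, consider the event that $J$ is the only $k$-subset on which $h$ exceeds $z$. These events are disjoint and contained in $B_n$. Separating the subsets disjoint from $J$ from those that meet it, we see that each event has probability at least $p_z(F_{n+1-k}(z)-\varepsilon_n(z))$. Therefore, uniformly in $n$,
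\[
q_n\ge\binom n{k-1}p_z\big(e^{-t}-n^{-3b}\big)=(1-o(1))\frac{kte^{-t}}n .
\]
Together with the upper bound in \eqref{eq:hazard} this gives $Q\to ke^{-x}$, and \eqref{eq:crossing} applies.
\end{proof}

\section{Largest interpoint distance}

The limit distribution of the diameter
\[
H_n=\max_{1\le i<j\le n}\|\xi_i-\xi_j\|
\]
is known for samples in a ball \cite{lm, mm} and for spherically symmetric samples \cite{jj}. It is also known for ellipsoids with a unique major axis \cite{schrempp} and with several major axes \cite{hj}. We determine the almost sure behavior in two settings. In the first, the nearly extreme pairs are asymptotically disjoint. In the second they share their endpoints, and the Silverman--Brown condition fails. Integrals over $\Sphere$ are taken with respect to surface measure, and $\kappa_d$ is the volume of the unit ball in $\R^d$.

\begin{theorem}\label{th:ball}
Let $d\ge2$ and $\xi_i=\|\xi_i\|U_i$, where $\|\xi_i\|\in(0,1]$ and $U_i\in\Sphere$ are independent. Assume that $\Prob{1-\|\xi_1\|\le s}\sim as^\alpha$ as $s\downarrow0$, with $a>0$ and $\alpha\ge0$. Assume also that $U_1$ has a bounded density $f$ with $\int f(x)f(-x)\,dx>0$. Then
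\[
\limsup_{n\to\infty}\frac{n^2(2-H_n)^\gamma}{\log_2n}=\frac2{\sigma_1}\quad\text{a.s.},
\]
where $\gamma=(d-1)/2+2\alpha$ and
\[
\sigma_1=\frac{(4\pi)^{(d-1)/2}a^2\Gamma(\alpha+1)^2}{\Gamma(\gamma+1)}\int_\Sphere f(x)f(-x)\,dx .
\]
\end{theorem}

\begin{proof}
The distance has a continuous distribution, and $p_{2-s}\sim\sigma_1s^\gamma$ by \cite[Lemma~3.2]{lm}. If $\xi_2$ and $\xi_3$ are both at distance more than $2-s$ from $\xi_1$, then all three norms exceed $1-s$, and $U_2$ and $U_3$ lie within $\O(\sqrt s)$ of $-U_1$. This has probability $\O(s^{3\alpha+d-1})$. Hence $\tau_{2-s}(1)=\O(s^{\alpha+(d-1)/2})$, which is \eqref{eq:sb} with $c=(d-1)/(4\gamma)$. Since $H_n\to2$ a.s., we have $Z_n\sim\sigma_1n^2(2-H_n)^\gamma/2$, and Theorem~\ref{th:sb} gives the result.
\end{proof}

\begin{theorem}\label{th:ellipsoid}
Let the $\xi_i$ be uniformly distributed in a solid ellipsoid $E\subset\R^d$, $d\ge2$, with semi-axes $1=a_1>a_2\ge\dots\ge a_d>0$. Then
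\[
\limsup_{n\to\infty}\frac{n(2-H_n)^{(d+1)/2}}{\log_2n}=\frac1{\sigma_2}\quad\text{a.s.},\qquad
\sigma_2=\frac{2\kappa_{d-1}}{(d+1)\kappa_d}\prod_{i=2}^d(1-a_i^2)^{-1/2}.
\]
\end{theorem}

\begin{remark}
In the ball, the largest deficits $2-H_n$ along the sequence have the order that is typical for a sample of size $n/\sqrt{\log_2n}$. In the ellipsoid they have the order typical for size $n/\log_2n$. So both exponents in Remark~\ref{re:quantile} occur.
\end{remark}

The proof requires the lower tail of the diameter on the logarithmic scale.

\begin{lemma}\label{le:ellipsoid}
In the setting of Theorem~\ref{th:ellipsoid}, for every $\varepsilon>0$ there are $K$ and $s_0>0$ such that, for $0<s<s_0$ and all $n\ge2$,
\[
(1-\varepsilon)\sigma_2ns^{(d+1)/2}-K\le\Lambda_n(2-s)\le(1+\varepsilon)\sigma_2ns^{(d+1)/2}.
\]
\end{lemma}

\begin{proof}
Let $E=\{\sum x_i^2/a_i^2\le1\}$, put $w_i=a_i^{-2}-1$, and let $v(s)=\Prob{\|\xi_1\|>1-s/2}$. Fix $x_2,\dots,x_d$. The points of $E$ with norm above $1-s/2$ are those for which $x_1^2$ lies in an interval close to $1$ of length $(s-s^2/4-\sum_{i\ge2}w_ix_i^2)_+$. The corresponding values of $x_1$, of both signs, have asymptotically the same total length. Thus, as $s\downarrow0$,
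\[
v(s)\sim\frac1{\kappa_d\,a_2\cdots a_d}\int_{\R^{d-1}}\Big(s-\sum_{i\ge2}w_ix_i^2\Big)_+dx_2\cdots dx_d=\sigma_2s^{(d+1)/2}.
\]
The upper bound follows from $F_n(2-s)\ge(1-v(s))^n$.

For the lower bound let $R=\{x\in E:\|x\|>1-s\}$. On $R$ we have $\sum_{i\ge2}w_ix_i^2<2s$, so $x_2,\dots,x_d$ are $\O(\sqrt s)$ and $1-|x_1|=\O(s)$. Fix a small $\delta>0$. Cut $R$ into cells by a grid of mesh $\delta s$ in the first coordinate and $\delta\sqrt s$ in the others. The number of cells is at most a constant $K=K(\delta)$. Moving two points of $R$ within their cells changes their squared distance by $\O(\delta s)$.

Suppose that $H_n\le2-s$, and let $A$ be the union of $E\setminus R$ and the cells that contain sample points. A point of $E\setminus R$ is within distance $2-s$ of every point of $E$. Hence $A$ has diameter at most $2-s'$, where $s'=(1-C\delta)s$ and $C$ depends only on $E$. Since $E$ is convex and centrally symmetric, the set $(A-A)/2$ lies in $E$ and in the centered ball of radius $1-s'/2$. By the Brunn--Minkowski inequality its volume is at least that of $A$, so $\mu(A)\le1-v(s')$. The sample lies in $A$, and there are at most $2^K$ possibilities for $A$. Therefore
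\[
F_n(2-s)\le2^Ke^{-nv(s')},
\]
and it remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ellipsoid}]
Almost surely $0<2-H_n\to0$. Apply Lemma~\ref{le:ellipsoid} with $s=2-H_n$, use Theorem~\ref{th:lil}(ii), and let $\varepsilon\downarrow0$.
\end{proof}

\section{Smallest spherical distance}

For i.i.d.\ points $U_1,U_2,\dots$ on $\Sphere$, let $S_n$ be the smallest angle between two of the first $n$ points. Its limit distribution is given in \cite[Th.~5.1]{lm}. For uniform points on the circle, $S_n$ is the minimal spacing, whose almost sure behavior was studied in \cite{devroye}.

\begin{theorem}\label{th:sphere}
If $d\ge2$ and $U_1$ has a bounded density $f$, then
\[
\limsup_{n\to\infty}\frac{n^2S_n^{d-1}}{\log_2n}=\frac2{\sigma_3}\quad\text{a.s.},\qquad\sigma_3=\kappa_{d-1}\int_\Sphere f^2(x)\,dx .
\]
\end{theorem}

\begin{proof}
Take the negative of the angle as the kernel. Lebesgue's differentiation theorem and dominated convergence give $p_{-s}\sim\sigma_3s^{d-1}$ as $s\downarrow0$. Since $f$ is bounded, $\tau_{-s}(1)=\O(s^{d-1})$. So \eqref{eq:sb} holds with $c=1/2$, and Theorem~\ref{th:sb} applies with $Z_n\sim\sigma_3n^2S_n^{d-1}/2$.
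\end{proof}

\section{Largest perimeter}

Our last example has degree three. Let $H_n$ be the largest perimeter of a triangle spanned by three of $n$ independent uniform points on the unit circle. The limit distribution was found in \cite[Th.~6.1]{lm} and extended to other polygons and kernels in \cite{kn, ns}. Here the tail of the kernel is known precisely enough for all our results to become explicit.

\begin{theorem}\label{th:perimeter}
Put $T_n=\frac2{9\pi}n^3(3\sqrt3-H_n)$. If $t_n\to\infty$ and $t_n/n^3$ is non-increasing, then $\Prob{T_n\ge t_n\io}$ is $0$ or $1$ according as $\sum t_ne^{-t_n}/n$ converges or diverges. In particular
\[
\limsup_{n\to\infty}\frac{n^3(3\sqrt3-H_n)}{\log_2n}=\frac{9\pi}2\quad\text{a.s.}
\]
Moreover, for all $x\in\R$,
\[
\lim_{M\to\infty}\P\Big\{\max_{3\le n\le M}T_n\le\log_2M+\log_3M+x\Big\}=\exp\{-3e^{-x}\}.
\]
\end{theorem}

The next lemma is \cite[Lemma~6.2]{lm} with a remainder term, together with the overlap estimates we need.

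\begin{lemma}\label{le:perimeter}
For $z=3\sqrt3-s$ and $s\downarrow0$,
\[
p_z=\frac{4s}{3\pi}\big(1+\O(\sqrt s)\big),\qquad\tau_z(1)=p_z,\qquad\tau_z(2)=\O(\sqrt s).
\]
\end{lemma}

\begin{proof}
Write the three arcs cut out by the vertices as $2\pi/3+\eta_j$, with $\eta_1+\eta_2+\eta_3=0$. The pair $(\eta_1,\eta_2)$ is uniformly distributed on a triangle of area $2\pi^2$. The perimeter $\sum2\sin(\pi/3+\eta_j/2)$ has its unique maximum at the origin, and near that point it equals
\[
3\sqrt3-\frac{\sqrt3}8\big(\eta_1^2+\eta_2^2+\eta_3^2\big)\big(1+\O(\max|\eta_j|)\big).
\]
The ellipse $\eta_1^2+\eta_2^2+(\eta_1+\eta_2)^2\le8s/\sqrt3$ has area $8\pi s/3$, which gives $p_z$. By rotational symmetry, two triangles with one common vertex have independent perimeters. Finally, if a triangle with a given vertex has perimeter above $z$, then each other vertex lies in one of two given arcs of length $\O(\sqrt s)$. This gives the bound on $\tau_z(2)$.
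\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perimeter}]
The perimeter has a continuous distribution, and Lemma~\ref{le:perimeter} gives \eqref{eq:sb} with $c=1/6$. The lemma also shows that
\[
\lambda_n\big(3\sqrt3-9\pi t/(2n^3)\big)=t+o(1)
\]
uniformly in $0<t\le\sqrt n$. For larger $t$ the left side is at least $\sqrt n-1$ when $n$ is large. So the series for $t_n$ and the series for the corresponding values of $\lambda_n$ converge or diverge together, and the test follows from Theorem~\ref{th:sb}. Since $Z_n=\O(\log_2n)$ a.s., the same estimates give $T_n-Z_n\to0$ a.s. The remaining assertions now follow from Theorem~\ref{th:sb} as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akr} M.~J.~B. Appel, M.~J. Klass and R.~P. Russo. A series criterion for the almost-sure growth rate of the generalized diameter of an increasing sequence of random points. \emph{J. Theoret. Probab.} 12 (1999), 27--47.

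\bibitem{bhj} A.~D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{bn} O. Barndorff-Nielsen. On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables. \emph{Math. Scand.} 9 (1961), 383--394.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{de} D.~A. Darling and P. Erd\H{o}s. A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Math. J.} 23 (1956), 143--155.

\bibitem{devroye} L. Devroye. Upper and lower class sequences for minimal uniform spacings. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 237--254.

\bibitem{hj} N. Henze and S.~R. Jammalamadaka. The limit law of the largest interpoint distance in a $d$-dimensional ellipsoid. arXiv:2606.29036, 2026.

\bibitem{hoeffding} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.

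\bibitem{jj} S.~R. Jammalamadaka and S. Janson. Asymptotic distribution of the maximum interpoint distance in a sample of random vectors with a spherically symmetric distribution. \emph{Ann. Appl. Probab.} 25 (2015), 3571--3591.

\bibitem{klass84} M.~J. Klass. The minimal growth rate of partial maxima. \emph{Ann. Probab.} 12 (1984), 380--389.

\bibitem{klass85} M.~J. Klass. The Robbins--Siegmund series criterion for partial maxima. \emph{Ann. Probab.} 13 (1985), 1369--1370.

\bibitem{kn} E.~V. Koroleva and Ya.~Yu. Nikitin. $U$-max-statistics and limit theorems for perimeters and areas of random polygons. arXiv:1301.1360, 2013.

\bibitem{lm} W. Lao and M. Mayer. $U$-max-statistics. \emph{J. Multivariate Anal.} 99 (2008), 2039--2052. Statement numbers refer to arXiv:0704.1379.

\bibitem{lz} R. Lata{\l}a and J. Zinn. Necessary and sufficient conditions for the strong law of large numbers for $U$-statistics. \emph{Ann. Probab.} 28 (2000), 1908--1924.

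\bibitem{mm} M. Mayer and I. Molchanov. Limit theorems for the diameter of a random sample in the unit ball. \emph{Extremes} 10 (2007), 129--150.

\bibitem{ns} Ya.~Yu. Nikitin and E.~N. Simarova. Generalized limit theorems for $U$-max statistics. arXiv:2010.04460, 2020.

\bibitem{ppz} R. Paturi, P. Pudl\'ak and F. Zane. Satisfiability coding lemma. \emph{Chicago J. Theoret. Comput. Sci.} (1999), Article 11.

\bibitem{rs} H. Robbins and D. Siegmund. On the law of the iterated logarithm for maxima and minima. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 3 (1972), 51--70.

\bibitem{schrempp} M. Schrempp. Limit laws for the diameter of a set of random points from a distribution supported by a smoothly bounded set. \emph{Extremes} 22 (2019), 167--191.

\bibitem{seidel} R. Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993, 37--67.

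\bibitem{sb} B. Silverman and T. Brown. Short distances, flat triangles and Poisson limits. \emph{J. Appl. Probab.} 15 (1978), 815--825.

\bibitem{traxler} P. Traxler. Variable influences in conjunctive normal forms. In \emph{Theory and Applications of Satisfiability Testing, SAT 2009}, Springer, 2009, 101--113.

\end{thebibliography}

\end{document}
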